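\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\Had}{\mathsf{H}}
\newcommand{\Sp}{\mathsf{Y}}
\newcommand{\HomInd}{\textup{\textsc{HomInd}}}
\newcommand{\CeqL}{\mathsf{C_{=}L}}
\newcommand{\TC}{\mathsf{TC}^0}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\LS}{\mathsf{L}}
\newcommand{\coRP}{\mathsf{coRP}}

\title{On Involution Automata and a Trichotomy for Homomorphism
Indistinguishability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Trichotomy for Homomorphism Indistinguishability}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Counting homomorphisms from the members of a graph class defines a relaxation
of graph isomorphism. For minor-closed classes, general upper bounds on the
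cost of deciding this relaxation are known, whereas lower bounds have been
proved one class at a time.

We classify all minor-closed classes of bounded treewidth. The problem is in
$\TC$ if the treedepth is bounded, it is $\CeqL$-complete if the pathwidth is
bounded but the treedepth is not, and it is $\PT$-hard otherwise. In
particular, it is $\CeqL$-complete for pathwidth at most $k$, for every
$k\ge1$.

The middle case rests on automata with an involution, which \v{C}ern\'y
[LATIN 2026] used to canonize numbers of simplicial walks. We construct such
automata from which all thin graphs read multiples of one number. The last
case follows from a gap theorem: for each fixed $k$, it is $\PT$-hard to tell
pairs of graphs distinguished by a tree from pairs that no graph of treewidth
at most $k$ distinguishes.
\end{abstract}

\section{Introduction}

Many ways of comparing graphs turn out to be instances of a single one. Two
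graphs are \emph{homomorphism indistinguishable} over a class $\cF$ if they
receive equally many homomorphisms from each member of $\cF$. The class of all
graphs gives isomorphism \cite{Lov}. Treewidth at most $k$ gives the
$k$-dimensional Weisfeiler--Leman algorithm \cite{Dvo,DGR}, pathwidth at most
$k$ gives a counting logic with restricted conjunction \cite{MS}, and planarity
gives quantum isomorphism \cite{MR}. All these classes are minor-closed.

Let $\HomInd(\cF)$ be the problem of deciding this relation for two input
graphs. For arbitrary classes, it can be undecidable even when the treewidth is
bounded \cite{BCGR}. For minor-closed classes, one hopes to read its complexity
off the structure of $\cF$. The upper bounds support this hope. Bounded
treewidth places the problem in $\coRP$ \cite{Sep}. Bounded pathwidth places it
in $\CeqL$ \cite{CS}, the subclass of $\NC$ for which matrix singularity is
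complete.

The lower bounds, in contrast, concern individual classes. Grohe \cite{Gro99}
proved $\PT$-completeness for treewidth at most $k$, and \v{C}ern\'y and
Seppelt \cite{CS} gave particular classes that attain their bound. This leaves
open which minor-closed classes admit a parallel test, and which admit one in
logarithmic space. To our knowledge, the exact complexity was open even for
pathwidth at most $k$. This paper answers these questions for all minor-closed
classes of bounded treewidth.

\begin{theorem}\label{thm:main}
Let $\cF$ be a minor-closed class of bounded treewidth.
\begin{enumerate}[label=(\roman*)]
\item If $\cF$ has bounded treedepth, then $\HomInd(\cF)$ is in $\TC$.
\item If $\cF$ has bounded pathwidth and unbounded treedepth, then
$\HomInd(\cF)$ is $\CeqL$-complete.
\item If $\cF$ has unbounded pathwidth, then $\HomInd(\cF)$ is $\PT$-hard and
in $\coRP$.
\end{enumerate}
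\end{theorem}

\begin{corollary}
Let $\cF$ be as above. Unless $\NC=\PT$, the problem $\HomInd(\cF)$ is in $\NC$
exactly when $\cF$ has bounded pathwidth. Unless $\LS=\CeqL$, it is in $\LS$
exactly when $\cF$ has bounded treedepth.
\end{corollary}

Indistinguishability over pathwidth at most $k$ is characterized by a logic
\cite{MS} and by numbers of simplicial walks \cite[Corollary~1]{Cer}. Thus (ii)
also settles the following problems.

\begin{corollary}
For every $k\ge1$, it is $\CeqL$-complete to decide whether two graphs
\begin{enumerate}[label=(\roman*)]
\item are homomorphism indistinguishable over pathwidth at most $k$;
\item have the same numbers of $1$-colored $k$-simplicial walks;
\item are equivalent in the restricted-conjunction counting logic
$\mathsf{C}^{k+1}_{\mathsf R}$.
\end{enumerate}
\end{corollary}

Our starting point is the idea of \v{C}ern\'y \cite{Cer} that walks in an
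undirected graph form an automaton with an \emph{involution}: reversing a step
transposes its matrix. There, the involution makes backward reduction
unnecessary. For a lower bound it is the first obstacle, since a test graph may
reverse direction and so learn more than the product of the matrices. We choose
matrices whose transposes are multiples of their inverses, and with so much
local symmetry that every short detour acts as a scalar. Such an automaton
shows only one number to a test graph without a large spider. We then attach
copies of it to a tree that leaves no room in $\cF$ for these spiders.

\begin{theorem}\label{thm:path}
If $\cF$ is minor-closed, has bounded pathwidth and contains all paths, then
$\HomInd(\cF)$ is $\CeqL$-hard.
\end{theorem}

For unbounded pathwidth, one reduction serves all classes of a given treewidth,
minor-closed or not. For example, it applies to outerplanar graphs, which
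describe the first level of the Lasserre hierarchy for graph isomorphism
\cite{RS}.

\begin{theorem}\label{thm:gap}
For every $k\ge1$, a logspace algorithm maps a monotone circuit with given
inputs to graphs $G_0,G_1$ with the following properties. If the output is
true, then $\hom(F,G_0)\ne\hom(F,G_1)$ for some tree $F$. If it is false, then
$\hom(F,G_0)=\hom(F,G_1)$ for all $F$ of treewidth at most $k$.
\end{theorem}

\paragraph{Related work.}
Our parity gadgets are those of Cai, F\"urer, and Immerman \cite{CFI}. The
balanced edge sets used to analyze them are a form of Roberson's oddomorphisms
\cite{Rob}, which Neuen and Seppelt \cite{NS} studied for classes of forests.
The trees in Section~\ref{sec:path} are modeled on the acyclic obstructions to
pathwidth \cite{TUK}. Simulating path counts by orthogonal matrices is familiar
from quantum logarithmic space \cite{Wat,FR}. Grohe's reduction \cite{Gro99}
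uses one-way switches that are tuned to an exact number of pebbles. We replace
them by parity constraints of large girth. The width argument for those goes
back to Ben-Sasson and Wigderson \cite{BW}, and expanding parity constraints
were applied to Weisfeiler--Leman in \cite{BN,GLN}. The class of \emph{all}
graphs of a given treedepth was characterized by Grohe \cite{Gro20}. To treat
its subclasses, we use well-quasi-ordering in the manner of Ding \cite{Din}.

Section~\ref{sec:wire} constructs the automata. Sections~\ref{sec:path}
and~\ref{sec:gap} prove Theorems~\ref{thm:path} and~\ref{thm:gap}.
Section~\ref{sec:depth} treats bounded treedepth and derives
Theorem~\ref{thm:main}. The three \emph{propositions} are proved in the
appendix.

\section{Preliminaries}

Graphs are finite, simple and undirected unless stated otherwise. We write
$[n]=\{1,\dots,n\}$. The \emph{spider} $\Sp_c$ consists of three paths with $c$
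edges each that share one end and are otherwise disjoint.

\subsubsection{Lifts.}
Let $p\colon G\to B$ and $\varphi\colon F\to B$ be homomorphisms. A vertex or
edge lies \emph{over} its image in $B$. A \emph{lift} of $\varphi$ is a
homomorphism $\psi\colon F\to G$ with $p\circ\psi=\varphi$. We denote the number
of lifts by $\hom_\varphi(F,G)$, so that
\begin{equation}\label{eq:lifts}
\hom(F,G)=\sum_{\varphi\colon F\to B}\hom_\varphi(F,G).
\end{equation}

\subsubsection{Width parameters.}
A minor-closed class has unbounded treedepth if and only if it contains all
paths \cite{NO}. It has unbounded pathwidth if and only if it contains all
forests \cite{GM1}. If deleting a vertex from a tree leaves three components of
pathwidth at least $w$, then the tree has pathwidth at least $w+1$ \cite{TUK}.

\subsubsection{Complexity.}
Reductions are logspace many-one, and $\TC$ is uniform. A language is in
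$\CeqL$ if some logspace, polynomial-time nondeterministic machine has equally
many accepting and rejecting runs exactly on its members \cite{AO}. We have
$\TC\subseteq\LS\subseteq\mathsf{NL}\subseteq\CeqL\subseteq\NC\subseteq\PT$.
Evaluating monotone circuits of fan-in two and fan-out at most two is
$\PT$-complete \cite{GHR}.

Every minor-closed class has finitely many excluded minors \cite{GM20}, and so
it is definable in counting monadic second-order logic $\mathsf{CMSO}_2$. Hence
the following result applies to it.

\begin{theorem}[\cite{Sep,CS}]\label{thm:upper}
Let $\cF$ be $\mathsf{CMSO}_2$-definable. If $\cF$ has bounded treewidth, then
$\HomInd(\cF)\in\coRP$. If it has bounded pathwidth, then
$\HomInd(\cF)\in\CeqL$.
\end{theorem}

\section{Orthogonal Involution Automata}\label{sec:wire}

This section encodes a hard number in an undirected graph and determines what a
graph without a large spider can read from it.

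Group the coordinates of $\mathbb{Q}^{2d}$ into $d$ \emph{pairs}. Let $\Had$ be
the block diagonal matrix that acts on every pair as
$\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.

\begin{definition}[Program]
A \emph{$\lambda$-spaced program} is a sequence $M_2,\dots,M_{L-1}$ of at least
$2\lambda$ matrices of order $2d$, each a signed permutation matrix or $\Had$,
such that
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item the first $\lambda$ and the last $\lambda$ matrices are the identity, and
\item among any $\lambda$ consecutive matrices, at most one is $\Had$.
\end{enumerate}
Let $U_1=I$ and $U_i=M_i\cdots M_2$. The \emph{value} of the program is
$\langle e_1,U_{L-1}e_1\rangle$.
\end{definition}

\begin{proposition}\label{prop:program}
For every $\lambda\ge1$, deciding whether a $\lambda$-spaced program has value
zero is $\CeqL$-hard.
\end{proposition}

\begin{definition}[Wire]
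The \emph{wire} $W$ of a program has layers $1,\dots,L-1$, each a copy of
$\{\pm e_1,\dots,\pm e_{2d}\}$. A vector $v$ in layer $i-1$ is adjacent to a
vector $v'$ in layer $i$ if $\langle v',M_iv\rangle=1$.
\end{definition}

Negating all vectors is an automorphism of $W$. A \emph{layered graph} is a
graph $D$ with a homomorphism $\varphi$ to the path on $[L-1]$, and its lifts
are taken in $W$. For $x,y\in V(D)$, the \emph{transfer matrix} $N$ from $x$ to
$y$ is given by
\[
Nv=\sum_{\text{lifts }\psi\text{ with }\psi(x)=v}\psi(y)
\qquad\text{for }v\in\{\pm e_1,\dots,\pm e_{2d}\}.
\]
This is consistent because negation is an automorphism. Transfer matrices
multiply when two graphs are joined in series at a single vertex. One edge gives
$M_i$ in the forward direction and $M_i^\top$ in the backward direction. Hence
paths read words of a multiplicity involution automaton in the sense of
\cite{Cer}. As $M_i^\top M_i$ is scalar, the result depends, up to a factor,
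only on the first and last layer. The same holds for every graph that occupies
few layers.

\begin{lemma}\label{lem:window}
Let $D$ be a layered graph that lies within $\lambda$ consecutive layers, and
let $x$ and $y$ be in layers $i$ and $j$. Then the transfer matrix from $x$ to
$y$ is a scalar multiple of $U_jU_i^{-1}$.
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the group of matrices $g$ such that $g_t=U_tgU_t^{-1}$ is a
signed permutation matrix for every layer $t$ of the window. We have
$M_tg_{t-1}=g_tM_t$, and $g_t$ is orthogonal. So the maps $g_t$ form an
automorphism of the part of $W$ in the window. Therefore $g_jN=Ng_i$, that is,
$U_j^{-1}NU_i$ commutes with $\mathcal G$.

It remains to show that only scalars commute with $\mathcal G$. By (P2), the
window has at most one step $\Had$. Let $t$ be the layer before this step, or
any layer of the window if there is none. Put
$X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
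$Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Conjugation by
$\Had$ exchanges $X$ and $Z$ acting on a single pair, and it fixes every
permutation of the pairs. Hence all these matrices belong to
$U_t\mathcal GU_t^{-1}$. They generate every sign change of a single
coordinate, so a commuting matrix is diagonal. They also permute the
coordinates transitively, so it is scalar.
\qed\end{proof}

A \emph{pinning} of a layered graph consists of a set $A$ of vertices in layer
$1$, a set $A'$ of vertices in layer $L-1$, and a prescribed image in
$\{e_1,-e_1\}$ for each of these \emph{pins}.

\begin{lemma}\label{lem:wire}
Let $c\ge1$, and consider a $5c$-spaced program of value zero. Let $K$ be a
pinned layered graph without a subgraph $\Sp_c$. Then the number of lifts that
respect the pinning does not change when all prescribed images on $A'$ are
negated.
\end{lemma}
\begin{proof}
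We use induction on $|V(K)|$. If no path joins $A$ to $A'$, negating a lift on
the components that meet $A'$ gives a bijection. Otherwise, let
$\Pi=\pi_0\pi_1\cdots\pi_\ell$ be a shortest path from $A$ to $A'$. It is
induced, only its ends are pins, and $\ell\ge L-2\ge10c$.

A \emph{pocket} is a component of $K-\Pi$ adjacent to some $\pi_t$ with
$c\le t\le\ell-c$. Every path from such a $\pi_t$ into the pocket has fewer than
$c$ edges, since otherwise it forms a $\Sp_c$ with the two halves of $\Pi$. As
$\Pi$ is shortest, the pocket contains no pin, and each of its neighbors
$\pi_j$ satisfies $|j-t|\le c$. A pocket \emph{jumps} an index $s$ if it has
neighbors $\pi_i,\pi_j$ with $i<s<j$. A \emph{neck} is an index that no pocket
jumps.

We claim that there is a neck strictly between $a$ and $b=a+c+1$ whenever
$a\ge3c$ and $b\le\ell$. Suppose not. Let $K'$ be induced by the vertices
$\pi_i$ with $i\ge a-2c$ and by the pockets that jump an index strictly between
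$a$ and $b$. All neighbors of these pockets are in $K'$, so no single vertex
separates $\pi_a$ from $\pi_b$ in $K'$. By Menger's theorem, $K'$ has a cycle
through $\pi_a$ and $\pi_b$. Its length is at least $2c+2$, because $\Pi$ is
shortest. Follow $\Pi$ from $\pi_0$ until it first meets the cycle. This takes
at least $a-2c\ge c$ steps, so the path and the cycle contain a $\Sp_c$. This
proves the claim.

Hence there are necks $t_0<\dots<t_m$ with
\[
3c<t_0\le4c,\qquad \ell-2c\le t_m<\ell-c,\qquad t_s-t_{s-1}\le c+1 .
\]
Put $x=\pi_{t_0}$ and $y=\pi_{t_m}$. Let $R$ consist of the part of $\Pi$ from
$x$ to $y$, together with all pockets adjacent to an interior vertex of this
part. Then $R$ contains no pin and meets the rest of $K$ only in $x$ and $y$.
Each pocket in $R$ has all its neighbors in one segment
$\pi_{t_{s-1}}\cdots\pi_{t_s}$, and we assign it to such a segment. This writes
$R$ as a series of blocks, the $s$-th of which lies within distance $2c$ of
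$\pi_{t_{s-1}}$. Each block therefore occupies at most $4c+1\le5c$ consecutive
layers. By Lemma~\ref{lem:window}, the transfer matrix $N$ of $R$ from $x$ to
$y$ is a multiple of $U_{\varphi(y)}U_{\varphi(x)}^{-1}$. By (P1), the latter
is $U_{L-1}$. Thus $\langle e_1,Ne_1\rangle=0$. This says that the number of
lifts of $R$ with $x\mapsto\pm e_1$ and $y\mapsto\pm e_1$ is the same for all
four choices of signs.

Let $K^-$ arise from $K$ by deleting $V(R)\setminus\{x,y\}$, which is nonempty.
By (P1), every lift of $K^-$ sends $x$ to the same vector as $\pi_0$, and $y$
to the same vector as $\pi_\ell$. So the count for $K$ is the count for $K^-$
times a factor independent of the prescribed signs. The induction hypothesis
applies to $K^-$.
\qed\end{proof}

\section{Classes of Bounded Pathwidth}\label{sec:path}

In this section, $\cF$ is minor-closed, has bounded pathwidth and contains all
paths. We select a tree that is as branched as $\cF$ allows, and we place wires
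on some of its edges.

\subsection{Patterns}

\begin{definition}[Pattern]
A \emph{pattern of rank $0$} is a single edge, which is \emph{marked}. A
\emph{pattern of rank $r+1$} consists of three disjoint patterns of rank $r$ and
a new vertex, the \emph{hub}, joined by an unmarked edge to one vertex of each.
For a pattern $P$, the tree $P(b)$ arises by replacing every marked edge by a
path with $b$ edges.
\end{definition}

There are finitely many patterns of each rank, and a pattern of rank $r$ has
pathwidth greater than $r$. For the pattern $P$ of rank $1$, we have
$P(b)=\Sp_{b+1}$.

\begin{proposition}\label{prop:join}
Let $X,C_1,C_2,C_3$ be disjoint connected subgraphs of $F$ such that $X$ is
adjacent to every $C_i$. If each $C_i$ has a minor $P_i(2b)$ with $P_i$ of rank
$r$, then $F$ has a minor $P'(b)$ with $P'$ of rank $r+1$.
\end{proposition}

Let $h$ be the largest rank such that, for every $b$, some pattern $P$ of rank
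$h$ has $P(b)\in\cF$. It exists because $\cF$ contains all paths and has bounded
pathwidth. By finiteness and closure under minors, we can fix a pattern $P$ of
rank $h$ and a number $c_0$ such that
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item $P(b)\in\cF$ for every $b$, and
\item $P'(c_0)\notin\cF$ for every pattern $P'$ of rank $h+1$.
\end{enumerate}
Put $c=2^hc_0+1$. Fix a vertex $v^*$ of $P$, and write $E(v)$ for the set of
edges of $P$ at $v$.

\subsection{Two graphs and their homomorphism counts}

Given a $5c$-spaced program with wire $W$, we define graphs $G_\delta$ for
$\delta\in\Ftwo$. For each vertex $v$ of $P$, take all vertices $(v,\alpha)$
with $\alpha\in\Ftwo^{E(v)}$ such that $\sum_e\alpha(e)$ equals $\delta$ if
$v=v^*$, and equals $0$ otherwise.
\begin{itemize}
\item For an unmarked edge $e=vv'$, join $(v,\alpha)$ to $(v',\alpha')$ if
$\alpha(e)=\alpha'(e)$.
\item For a marked edge $e=vv'$, oriented arbitrarily, add a copy of $W$. Join
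$(v,\alpha)$ to the vector $(-1)^{\alpha(e)}e_1$ in layer $1$, and
$(v',\alpha')$ to the vector $(-1)^{\alpha'(e)}e_1$ in layer $L-1$.
\end{itemize}
Both graphs project onto $B=P(L)$. As $P$ and $c$ are fixed, they are
computable in logarithmic space.

Fix a graph $F$ and a homomorphism $\varphi\colon F\to B$. The \emph{joints} are
the vertices of $F$ over vertices of $P$. The \emph{strands} are the components
that remain after deleting the joints. Each strand is a layered graph.
Contracting every strand to one vertex, and keeping parallel edges, gives a
multigraph $F^\circ$ with a homomorphism to $P(2)$.

Let $\partial K$ be the set of edges between a strand $K$ and the joints. For
$\beta\in\Ftwo^{\partial K}$, let $Z_K(\beta)$ count the lifts of $K$ that send
the end of each $f\in\partial K$ to $(-1)^{\beta(f)}e_1$. Consider its Fourier
expansion
\[
Z_K(\beta)=\sum_{T\subseteq\partial K}\widehat Z_K(T)\,
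(-1)^{\sum_{f\in T}\beta(f)} .
\]
Since negation is an automorphism of $W$, we have $\widehat Z_K(T)=0$ whenever
$|T|$ is odd.

\begin{definition}[Balanced set]
A set $S\subseteq E(F^\circ)$ is \emph{balanced} if the following holds for
every vertex $u$ of $F^\circ$. If $u$ lies over the vertex $z$ of $P(2)$, then
the number of edges of $S$ at $u$ over an edge $zz'$ has the same parity for all
neighbors $z'$ of $z$. We call $u$ \emph{odd} if this parity is odd. The set $S$
is \emph{twisted} if it is balanced and the number of odd vertices over $v^*$ is
odd.
\end{definition}

Counting the edges of $S$ over $zz'$ shows that the numbers of odd vertices over
$z$ and over $z'$ have the same parity. In particular, a twisted set has an odd
vertex over every vertex of $P(2)$.

\begin{lemma}\label{lem:fourier}
There is $\kappa>0$, depending only on $F$ and $\varphi$, such that
\[
\hom_\varphi(F,G_0)-\hom_\varphi(F,G_1)
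=\kappa\sum_{S\text{ twisted}}\ \prod_{K\text{ strand}}
\widehat Z_K(S\cap\partial K).
\]
\end{lemma}
\begin{proof}
Sum over the vectors $\alpha_u$ assigned to the joints $u$. An edge $uu'$ over
an unmarked edge $e$ contributes the factor
$\frac12\bigl(1+(-1)^{\alpha_u(e)+\alpha_{u'}(e)}\bigr)$, and a strand
contributes $Z_K$. Expanding all factors gives a sum over sets
$S\subseteq E(F^\circ)$. Only sets that are balanced at every strand contribute,
because $|S\cap\partial K|$ must be even.

For a joint $u$ over $v$, let $d_e$ be the number of edges of $S$ at $u$ in the
direction $e\in E(v)$. The sum of $(-1)^{\sum_ed_e\alpha_u(e)}$ over the
admissible $\alpha_u$ vanishes unless all $d_e$ have the same parity. In that
case it equals $2^{|E(v)|-1}$, with a minus sign exactly if $u$ is odd, $v=v^*$
and $\delta=1$. So the terms for $\delta=0$ and $\delta=1$ agree, except that
they have opposite signs when $S$ is twisted.
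\qed\end{proof}

\begin{lemma}\label{lem:minor}
Let $S$ be a twisted set such that every odd strand contains $\Sp_c$. Then $F$
has a minor $P'(c_0)$ with $P'$ of rank $h+1$.
\end{lemma}
\begin{proof}
Let $R$ be a pattern that occurs in the recursive construction of $P$, and let
$r$ be its rank. Let $F_R$ consist of the vertices of $F^\circ$ over $R(2)$ and
the edges of $S$ between them. In a component of $F_R$, the number of odd
vertices has the same parity over all vertices of $R(2)$. Call the component
\emph{odd} or \emph{even} accordingly. We show by induction on $r$ that every
odd component $C$, with its strands expanded again, has a minor $P'(2^{h-r}c_0)$
with $P'$ of rank $r+1$. This suffices, since $F_P$ has an odd component.

For $r=0$, the component contains an odd strand and hence $\Sp_c$, as required.
For $r>0$, let $R$ consist of the hub $v$ and the patterns $R_1,R_2,R_3$. Delete
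from $C$ all odd components of $F_{R_1}$, $F_{R_2}$ and $F_{R_3}$. The vertices
over $v$ survive. So some component $X$ of the remainder has an odd number of
odd vertices over $v$.

Fix $i$. An odd number of edges of $S$ join the vertices of $X$ over $v$ to
$F_{R_i}$. An even component of $F_{R_i}$ sends an even number of edges of $S$
to vertices over $v$. If one of these edges ends in $X$, then all of them do,
because this component was not deleted. Hence $X$ is adjacent to an odd
component $C_i$ of $F_{R_i}$. Now apply the induction hypothesis to
$C_1,C_2,C_3$, followed by Proposition~\ref{prop:join}.
\qed\end{proof}

\paragraph{Proof of Theorem~\ref{thm:path}.}
We reduce from the problem in Proposition~\ref{prop:program} with $\lambda=5c$.

Suppose that the program has value zero, and let $F\in\c F$. By
Lemma~\ref{lem:wire}, if a strand $K$ has no $\Sp_c$, then $Z_K$ is unchanged by
flipping all bits at the far end of the wire. Thus
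$\widehat Z_K(S\cap\partial K)=0$ whenever such a strand is odd. A nonzero term
in Lemma~\ref{lem:fourier} would therefore satisfy the hypothesis of
Lemma~\ref{lem:minor}, contradicting (R2). By \eqref{eq:lifts}, we get
$\hom(F,G_0)=\hom(F,G_1)$.

Suppose that the value is $a\ne0$. Take $F=B$, which belongs to $\cF$ by (R1).
If $\varphi\colon B\to B$ admits a twisted set, then it is surjective, because
an odd strand meets all layers. Hence it is an automorphism of $B$. Every
automorphism has as many lifts as the identity. For the identity, the only
twisted set is $E(P(2))$. Each strand is then a path with transfer matrix
$U_{L-1}$, so $\widehat Z_K(\partial K)=a/2$. By Lemma~\ref{lem:fourier} and
\eqref{eq:lifts}, we get $\hom(B,G_0)\ne\hom(B,G_1)$. \qed

\section{Classes of Unbounded Pathwidth}\label{sec:gap}

We turn a circuit into linear equations over $\Ftwo$. The equations force the
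variables of a true gate to be zero, and a tree can verify this. Large girth
prevents graphs of small treewidth from reasoning in the opposite direction.

\subsubsection{The equations.}
Write the circuit as a set of \emph{rules}, each with a head and a body. A true
input gives a rule with an empty body. A gate $g=a\wedge b$ gives a rule with
head $g$ and body $a,b$. A gate $g=a\vee b$ gives two rules with head $g$, one
with body $a$ and one with body $b$. A gate is true if and only if it is the
head of a rule whose body is true.

Join each rule to its head by one edge, and to each entry of its body by three
parallel edges. In this multigraph, rules have degree at most $7$ and gates have
degree at most $8$. Number the edges at every vertex, and label each edge by its
two numbers. This uses at most $56$ labels, and edges with a common end have
different labels.

Put $w=7(k+1)$. Free groups are residually finite. So there is a finite group
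$\Gamma$ with one element for each label such that no nonempty reduced word of
length at most $4w$ in these elements is trivial. It depends only on $k$. For an
edge $f$, let $s_f\in\Gamma$ be the element of its label and $g(f)$ its gate.
Take a variable $x_{g,\gamma}$ for each gate $g$ and each $\gamma\in\Gamma$. For
each rule $\rho$ and each $\gamma\in\Gamma$, take the equation
\[
\sum_{f\text{ at }\rho}x_{g(f),\,\gamma s_f}=0 .
\]
Finally, add the \emph{special} equation $x_{o,1}=\delta$, where $o$ is the
output gate. Let $B$ be the incidence graph of variables and equations. Reading
the labels along a cycle of $B$ gives a trivial reduced word, so $B$ has girth
greater than $4w$.

\subsubsection{The graphs.}
The graph $G_\delta$ has a vertex $(x,b)$ for each variable $x$ and each
$b\in\Ftwo$. It also has a vertex $(E,\alpha)$ for each equation $E$ and each
assignment $\alpha$ to the variables of $E$ that satisfies $E$. We join
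$(E,\alpha)$ to $(x,\alpha(x))$ for every variable $x$ of $E$. The graph
$G_\delta$ projects onto $B$ and is computable in logarithmic space.

The lifts of a map $\varphi\colon F\to B$ are the solutions of a linear system.
Only the right-hand side depends on $\delta$, and it is zero for $\delta=0$.
Therefore
\begin{equation}\label{eq:positive}
\hom_\varphi(F,G_0)>0\quad\text{and}\quad
\hom_\varphi(F,G_1)\in\{0,\hom_\varphi(F,G_0)\}.
\end{equation}

Call a variable \emph{free} if its gate is false, and call an equation
\emph{live} if it contains a free variable. For a set $I$ of live equations, let
$\partial I$ be the set of free variables that occur in an odd number of members
of $I$.

\begin{lemma}\label{lem:expand}
If $|I|\le2w$, then $|\partial I|\ge|I|$.
\end{lemma}
\begin{proof}
A rule with a false head has a false gate in its body. So every live equation
except the special one contains at least three free variables. Assume
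$I\ne\emptyset$. By the girth bound, the incidence graph of $I$ and its free
variables is a forest. Let it have $m$ edges and $n$ variables, $n_1$ of them of
degree one. Then $m\le|I|+n-1$ and $2n\le m+n_1$, which gives
$n_1\ge m-2|I|+2$. Since $m\ge3|I|-2$, we obtain $|\partial I|\ge n_1\ge|I|$.
\qed\end{proof}

\paragraph{Proof of Theorem~\ref{thm:gap}.}
Suppose that the output is true. For every variable $x$ of a true gate, we
construct a rooted tree over $B$ all of whose lifts send the root to $(x,0)$.
Proceed by induction along the circuit. Choose a rule that makes the gate true,
and the equation of this rule in which $x$ represents the head. Join the root to
a vertex over this equation. Join that vertex to the roots of disjoint trees for
the other variables of the equation. Now take the tree for $x_{o,1}$, and attach
to its root a vertex over the special equation. The result has no lift to $G_1$.
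By \eqref{eq:lifts} and \eqref{eq:positive}, it distinguishes $G_0$ from $G_1$.

Suppose that the output is false. Let $F$ have treewidth at most $k$, and assume
that some $\varphi\colon F\to B$ has no lift to $G_1$. Then some constraints of
its linear system sum to $0=1$. These constraints form a set $O$ of vertices of
$F$ over equations and a set $S$ of edges of $F$, with the following properties.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item Every vertex over a variable is incident with an even number of edges of
$S$.
\item Let $u$ lie over an equation that contains $x$. The number of edges of $S$
from $u$ to vertices over $x$ is odd if and only if $u\in O$.
\item An odd number of vertices of $O$ lie over the special equation.
\end{enumerate}
For $X\subseteq V(F)$, let $I(X)$ be the set of live equations over which
$O\cap X$ has an odd number of vertices.

Let $Y$ be disjoint from $X$ and contain all neighbors of $X$ outside $X$. We
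claim that $|\partial I(X)|\le7|Y|$. Let $x$ be a free variable such that, for
all $y\in Y$, the image $\varphi(y)$ is neither $x$ nor an equation containing
$x$. Then no edge at a vertex over $x$ leaves $X$. Count the edges of $S$ within
$X$ that have an end over $x$. By (C1) their number is even. By (C2) it has the
parity of the number of equations in $I(X)$ that contain $x$. Hence
$x\notin\partial I(X)$. At most $7|Y|$ variables were excluded, which proves the
claim.

Take a nice tree decomposition of $F$ of width at most $k$, with empty bags at
the root and the leaves. For a node $t$, let $X_t$ be the set of vertices that
occur in a bag below $t$ but not in the bag of $t$. The claim gives
$|\partial I(X_t)|\le w$. We show $|I(X_t)|\le w$ by induction from the leaves,
where $X_t$ is empty. At any other node, $X_t$ is the set of its only child with
at most one vertex added, or the disjoint union of the sets of its two children.
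In both cases $|I(X_t)|\le2w$, and Lemma~\ref{lem:expand} improves this to $w$.

At the root, we have $X_t=V(F)$ and may take $Y=\emptyset$. So
Lemma~\ref{lem:expand} gives $I(V(F))=\emptyset$. But the special equation is
live, and by (C3) it belongs to $I(V(F))$. This is a contradiction. Thus every
$\varphi$ has a lift to $G_1$, and \eqref{eq:lifts} and \eqref{eq:positive} give
$\hom(F,G_0)=\hom(F,G_1)$. \qed

\section{Classes of Bounded Treedepth}\label{sec:depth}

For bounded treedepth, the span of all homomorphism counts can be generated in a
constant number of rounds. We first describe the shape of a downward closed
class.

Recall that a quasi-order $Q$ is a \emph{well-quasi-order} (wqo) if it has no
infinite antichain and no infinite descending chain. For finite multisets over
$Q$, write $\mu\le\mu'$ if some injection maps every element of $\mu$ to an
element of $\mu'$ that is at least as large. This is again a wqo \cite{Hig}. A
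\emph{box} is given by downward closed sets $Q_1,\dots,Q_r\subseteq Q$ and bounds
$m_1,\dots,m_r\in\mathbb N\cup\{\infty\}$. It consists of all finite multisets
$\mu_1\uplus\dots\uplus\mu_r$ in which $\mu_i$ has at most $m_i$ elements, all
from $Q_i$.

\begin{proposition}\label{prop:box}
Every downward closed set of finite multisets over a wqo is a finite union of
boxes.
\end{proposition}

\begin{theorem}\label{thm:depth}
If $\cF$ is closed under subgraphs and has bounded treedepth, then
$\HomInd(\cF)\in\TC$.
\end{theorem}
\begin{proof}
Let $d$ bound the treedepth. For $0\le\ell\le d$, a \emph{term of level $\ell$}
is a pair $(J,\mu)$. Here $J$ is a graph on $[\ell]$, and $\mu$ is a finite
multiset of terms of level $\ell+1$, which is empty if $\ell=d$. The term denotes
a graph with $\ell$ labeled vertices, obtained as follows. Glue the graphs of the
terms in $\mu$ to $J$ along the labels $1,\dots,\ell$, drop the label $\ell+1$,
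and merge parallel edges. The terms of level $0$ denote exactly the graphs of
treedepth at most $d$.

Put $(J,\mu)\le(J',\mu')$ if $J\subseteq J'$ and $\mu\le\mu'$. This is a wqo on
each level, and smaller terms denote subgraphs. Hence the terms of level $0$ that
denote members of $\cF$ form a downward closed set.

Let $G,H$ be the input, and let $X_\ell$ be the disjoint union of $V(G)^\ell$ and
$V(H)^\ell$. For a term $t$ of level $\ell$ and $\vec u\in X_\ell$, let
$f_t(\vec u)$ count the homomorphisms from the graph of $t$ that send the labels
to $\vec u$. For $t=(J,\mu)$, we have
\[
f_t=f_J\prod_{s\in\mu}f_s^{\downarrow},
\qquad\text{where}\quad f^{\downarrow}(\vec u)=\sum_vf(\vec uv).
\]
Here $f_J$ indicates the tuples that respect the edges of $J$, and $v$ ranges
over the graph to which $\vec u$ belongs.

We claim that, for every downward closed set $\cC$ of terms of level $\ell$, one
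can compute in $\TC$ a list of vectors that spans
$\langle f_t\mid t\in\cC\rangle$. Its length and its integer entries are
polynomially bounded. This is clear for $\ell=d$, and we proceed downwards. By
Proposition~\ref{prop:box}, it suffices to treat the terms $(J,\mu)$ with $J$
fixed and $\mu$ in a fixed box. By induction, we have a spanning list for each
space $\langle f_s^{\downarrow}\mid s\in Q_i\rangle$.

If $m_i$ is finite, the products over $\mu_i$ have the same span as the products
of at most $m_i$ listed vectors. If $m_i=\infty$, they span the unital algebra
generated by the list under pointwise multiplication. This algebra is spanned by
the indicator vectors of the classes of tuples on which all listed vectors agree.
In both cases we get a spanning list. Multiplying $f_J$ by one vector from each
of these lists, in all possible ways, gives the required list.

The computation is a fixed composition of comparisons, sums and products of
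boundedly many factors, so it lies in $\TC$. Finally, $X_0$ has two elements. The
graphs $G$ and $H$ are indistinguishable over $\cF$ if and only if every vector
listed at level $0$ has two equal entries.
\qed\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Part (i) is Theorem~\ref{thm:depth}. In (ii), the class contains all paths, so
Theorems~\ref{thm:path} and~\ref{thm:upper} apply. In (iii), it contains all
trees and has treewidth at most some $k$. Thus Theorem~\ref{thm:gap} reduces the
complement of monotone circuit evaluation to $\HomInd(\cF)$, and
Theorem~\ref{thm:upper} gives the upper bound. \qed

\section{Conclusion}

We showed that, for minor-closed classes of bounded treewidth, treedepth and
pathwidth decide whether homomorphism indistinguishability is in $\TC$, is
$\CeqL$-complete, or is $\PT$-hard. The involution that simplifies the
canonization of simplicial walks also leads to the matching lower bound: once the
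transitions are orthogonal up to scale and locally symmetric, a thin graph can
read only their product.

Theorem~\ref{thm:main} does not determine the complexity within case (iii) beyond
$\PT$-hardness and membership in $\coRP$, and it does not address classes of
unbounded treewidth. A further question concerns the difference between our two
reductions. Theorem~\ref{thm:gap} has a gap of any constant size, while the
reduction in Theorem~\ref{thm:path} is fitted to the class. Is it $\CeqL$-hard,
for every fixed $k$, to tell pairs distinguished by a path from pairs
indistinguishable over pathwidth at most $k$?

\begin{thebibliography}{99}

\bibitem{AO} E. Allender and M. Ogihara. Relationships among PL, \#L, and the
determinant. \emph{RAIRO Theor. Inform. Appl.} 30 (1996).

\bibitem{BW} E. Ben-Sasson and A. Wigderson. Short proofs are
narrow---resolution made simple. \emph{J. ACM} 48 (2001).

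\bibitem{BN} C. Berkholz and J. Nordstr\"om. Near-optimal lower bounds on
quantifier depth and Weisfeiler--Leman refinement steps. LICS 2016.

\bibitem{BCGR} J. B\"oker, Y. Chen, M. Grohe, and G. Rattan. The complexity of
homomorphism indistinguishability. MFCS 2019.

\bibitem{CFI} J.-Y. Cai, M. F\"urer, and N. Immerman. An optimal lower bound on
the number of variables for graph identification. \emph{Combinatorica} 12 (1992).

\bibitem{Cer} M. \v{C}ern\'y. On numbers of simplicial walks and equivalent
canonizations for graph recognition. LATIN 2026. arXiv:2601.09506.

\bibitem{CS} M. \v{C}ern\'y and T. Seppelt. Homomorphism indistinguishability,
multiplicity automata equivalence, and polynomial identity testing. STACS 2026.

\bibitem{DGR} H. Dell, M. Grohe, and G. Rattan. Lov\'asz meets Weisfeiler and
Leman. ICALP 2018.

\bibitem{Din} G. Ding. Subgraphs and well-quasi-ordering. \emph{J. Graph Theory}
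16 (1992).

\bibitem{Dvo} Z. Dvo\v{r}\'ak. On recognizing graphs by numbers of
homomorphisms. \emph{J. Graph Theory} 64 (2010).

\bibitem{FR} B. Fefferman and Z. Remscrim. Eliminating intermediate measurements
in space-bounded quantum computation. STOC 2021.

\bibitem{GHR} R. Greenlaw, H. J. Hoover, and W. L. Ruzzo. \emph{Limits to
Parallel Computation}. Oxford University Press, 1995.

\bibitem{Gro99} M. Grohe. Equivalence in finite-variable logics is complete for
polynomial time. \emph{Combinatorica} 19 (1999).

\bibitem{Gro20} M. Grohe. Counting bounded tree depth homomorphisms. LICS 2020.

\bibitem{GLN} M. Grohe, M. Lichter, and D. Neuen. The iteration number of the
Weisfeiler--Leman algorithm. LICS 2023.

\bibitem{Hig} G. Higman. Ordering by divisibility in abstract algebras.
\emph{Proc. London Math. Soc.} (3) 2 (1952).

\bibitem{Lov} L. Lov\'asz. Operations with structures. \emph{Acta Math. Acad.
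Sci. Hungar.} 18 (1967).

\bibitem{MR} L. Man\v{c}inska and D. E. Roberson. Quantum isomorphism is
equivalent to equality of homomorphism counts from planar graphs. FOCS 2020.

\bibitem{MS} Y. Montacute and N. Shah. The pebble-relation comonad in finite
model theory. \emph{Log. Methods Comput. Sci.} 20 (2024).

\bibitem{NO} J. Ne\v{s}et\v{r}il and P. Ossona de Mendez. \emph{Sparsity}.
Springer, 2012.

\bibitem{NS} D. Neuen and T. Seppelt. Distinguishing graphs by counting
homomorphisms from sparse graphs. arXiv:2601.18602, 2026.

\bibitem{Rob} D. E. Roberson. Oddomorphisms and homomorphism
indistinguishability over graphs of bounded degree. arXiv:2206.10321, 2022.

\bibitem{RS} D. E. Roberson and T. Seppelt. Lasserre hierarchy for graph
isomorphism and homomorphism indistinguishability. ICALP 2023.

\bibitem{GM1} N. Robertson and P. D. Seymour. Graph minors. I. Excluding a
forest. \emph{J. Combin. Theory Ser. B} 35 (1983).

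\bibitem{GM20} N. Robertson and P. D. Seymour. Graph minors. XX. Wagner's
conjecture. \emph{J. Combin. Theory Ser. B} 92 (2004).

\bibitem{Sep} T. Seppelt. An algorithmic meta theorem for homomorphism
indistinguishability. MFCS 2024.

\bibitem{TUK} A. Takahashi, S. Ueno, and Y. Kajitani. Minimal acyclic forbidden
minors for the family of graphs with bounded path-width. \emph{Discrete Math.}
127 (1994).

\bibitem{Wat} J. Watrous. Space-bounded quantum complexity. \emph{J. Comput.
System Sci.} 59 (1999).

\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:program}}

Take the configuration graph of a machine for a $\CeqL$ language, layered by
time. Route the accepting and rejecting configurations to one sink, with signs
$+1$ and $-1$ respectively. Replace large degrees by binary trees, and pad the
layers. This gives a layered digraph with signed arcs in which all in- and
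out-degrees are at most two. We must decide whether the signed number of paths
from the source to the sink is zero. We may assume that every layer has $n$
nodes, and that the source and the sink are the first nodes of their layers.

A \emph{register} consists of $n$ pairs of coordinates. We use one \emph{active}
register, which contains $e_1$, and two spare registers for each layer. The
$j$-th active pair holds $(a_j,0)$, where $a_j$ is the signed number of paths to
the $j$-th node of the current layer. We pass to the next layer in four steps.
\begin{enumerate}
\item Apply $\Had$, which turns $(a_j,0)$ into $(a_j,a_j)$.
\item Move one copy along each arc, with its sign, to a separate coordinate in
the pair of its head. Set all other active coordinates to zero.
\item Apply $\Had$, which puts the sum of each pair into its first coordinate.
\item Set the second coordinate of each active pair to zero.
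\end{enumerate}
Steps 2 and 4 are signed partial permutations of the active register. Complete
each to a signed permutation with the help of an unused spare register. The
discarded coordinates move into that register, and the vacant coordinates are
filled from it. An unused register is still zero, because $\Had$ acts on every
register separately, and a used register is never read again. So the product of
all matrices has the signed number of paths as its first diagonal entry.
Inserting $\lambda$ identity matrices before and after every matrix gives a
$\lambda$-spaced program. All steps use logarithmic space. \qed

\section{Proof of Proposition~\ref{prop:join}}

Since $C_i$ is connected, we can extend the branch sets of $P_i(2b)$ so that
they partition $C_i$. Then $X$ is adjacent to the branch set of some vertex
$z_i$. If $z_i$ is an interior vertex of a subdivided edge, contract the shorter
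of the two parts into which it splits that edge. Now $z_i$ is a vertex of $P_i$,
and every marked edge is still represented by a path with at least $b$ edges.
Shorten each of these paths to exactly $b$ edges, and contract $X$ to the hub.
\qed

\section{Proof of Proposition~\ref{prop:box}}

Let $\cC$ be a downward closed set of finite multisets over a wqo $Q$. Its
complement is the upward closure of finitely many \emph{forbidden} multisets.
List all their elements, with repetition, as $y_1,\dots,y_b$. The \emph{type} of
$y\in Q$ is $\{i\mid y_i\le y\}$. For $A\subseteq[b]$, the set $Q_A$ of elements
whose type is contained in $A$ is downward closed.

Given $\mu\in\cC$, let $m_A$ be the number of its elements of type $A$ if this
number is less than $b$, and let $m_A=\infty$ otherwise. The box given by the
sets $Q_A$ and the bounds $m_A$ contains $\mu$, and only finitely many boxes
arise in this way. It remains to show that this box lies in $\cC$.

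Suppose that a forbidden multiset embeds into one of its members. The embedding
uses at most $\min(m_A,b)$ elements from the part in $Q_A$, and $\mu$ has at
least that many elements of type $A$. Replace the former by distinct elements of
the latter kind. Every $y_i$ below a replaced element is also below its
replacement. Hence the forbidden multiset embeds into $\mu$, a contradiction.
\qed

\end{document}
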